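# Limits of Surface Scrolls and Line Bundles on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Coskun's classification of the limits of rational normal surface scrolls when an incidence condition is moved into a hyperplane. We then reprove his theorem on the characteristic numbers of balanced scrolls, with an algorithm consisting of three explicit recursions.

## 1. Introduction

In [C1] Coskun counted rational normal surface scrolls by moving the linear spaces they meet into a hyperplane. This paper gives simpler proofs of his main results and uses none of his lemmas. The ground field is $\mathbb C$. Theorem numbers from [C1] refer to the arXiv version.

**Motivation.** The specialization method goes back, for curves, to [CH] and [V]. For scrolls one must follow the directrix as well as the hyperplane section, and the resulting stable maps can be obstructed. Coskun deals with this by long dimension counts that record every tangency and every ruling contained in either curve. Later work treats unbalanced scrolls [C2] and interpolation in higher dimension [L], but we know of no other proof of the classification. The numbers themselves are Gromov–Witten invariants, so they can also be reached, at much greater cost, through localization or associativity.

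**Notation.** $S_{k,l}$, with $0\le k\le l$, is the rational normal scroll of degree $d=k+l>0$ whose directrix has degree $k$. It is *balanced* if $l-k\le1$. We work in $\mathbb P^N$ with $N\ge d+1$, and put $U=H^0(\mathcal O_{\mathbb P^N}(1))$.

**Results.**

- Theorem 3.4 classifies the limits when a condition on the surface is specialized, for all $k$ and $l$. This is [C1, Theorem 6.8].
- Theorem 3.5 does the same for a condition on a curve in the surface. It corrects [C1, Theorem 6.9], whose printed list omits some components. We exhibit one of them.
- Theorem 6.1 gives an algorithm for the characteristic numbers of balanced scrolls. This is [C1, Theorem 8.1]. In $\mathbb P^{d+1}$ the algorithm can be replaced by a closed formula (Corollary 5.2).

**The method.** A section $C$ of a ruled surface corresponds to a line subbundle $A$ of a rank two bundle. If $C$ is non-degenerate, then $H^1(A)=0$, so $A$ has degree at least $-1$ on every subtree of the base. This inequality replaces the case analysis of [C1, §6]. The same vanishing gives the multiplicities, which [C1, §7] also derives from a smoothness statement.

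For the algorithm we break the scroll only once. The piece in the hyperplane then moves in a family parametrized by $\overline M_{0,n}$ blown up at a point. Our construction of this family is a rank two analogue of Kapranov's for rational normal curves [Ka]. The use of the Gale transform to produce scrolls appears in [EP].

## 2. Preliminaries on Trees and Scrolls

**Trees.** A *tree* $T$ is a connected projective nodal curve of arithmetic genus 0. A line bundle on $T$ is determined by its degrees on the components, and has $\chi=\deg+1$. If a vector bundle is globally generated on each component, then sections extend from one component to the next, so it is globally generated. Since $H^1(\mathcal O_T)=0$ and $H^1$ is right exact on a curve, a bundle generated by its sections away from finitely many points has $H^1=0$.

**Lemma 2.1.** *Let $G$ be a line bundle on $T$ and $Z$ a union of components. The sections of $G$ that vanish identically on exactly the components of $Z$, if there are any, depend on $\chi(G)-\chi(G|_Z)$ parameters.*

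**Proof:** They form an open subset of $H^0(G\otimes\mathcal I_Z)$. The sheaf $G\otimes \mathcal I_Z$ is a line bundle on the union of the other components. One such section generates it away from finitely many points, so its $H^1$ vanishes. $\Box$

**Scrolls as bundles.** Let $\mathbb F(0,0,1;N)$ be the variety of lines with two points. A map from $T$ to it consists of a rank two quotient $U\otimes\mathcal O_T\to E$ and two line subbundles $A,B\subset E$. These give a surface $S=\operatorname{Proj}\operatorname{Sym}E\to\mathbb P^N$ with two sections $C$ and $D$, defined by the quotients $L=E/A$ and $E/B$. We always take
$$\deg E=d,\qquad \deg B=l,\qquad c:=\deg L\in\{d,d+1\}.$$
Thus $C$ has degree $c$ and $D$ has degree $k$. If $T=\mathbb P^1$, then $E=\mathcal O(k)\oplus\mathcal O(l)$ and $D$ is a directrix.

The normal bundles of the sections are $\mathcal N_C=L\otimes A^{-1}$ and $\mathcal N_D=(E/B)\otimes B^{-1}$. On a fixed $S$, the section $D$ moves in $h^0(E\otimes B^{-1})-1=h^0(\mathcal N_D)$ parameters, and likewise for $C$.

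We write $S_i,C_i,D_i$ for the parts over a component $T_i$, and $d_i,c_i$ for the degrees of $E,L$ on it. If $d_i=0$, then $S_i$ maps to a line, which we call $S_{0,0}$.

The curve $C$ is *non-degenerate* if it spans a $\mathbb P^c$, that is, if $U\to H^0(L)$ is onto. Similarly, $S$ is non-degenerate if $U\to H^0(E)$ is onto. In that case each $S_i$ is a rational normal scroll or a line.

**Lemma 2.2.** *If $C$ is non-degenerate, then $H^1(A)=0$, and $A$ has degree at least $-1$ on every subtree.*

**Proof:** The map $H^0(E)\to H^0(L)$ is onto and $H^1(E)=0$, so $H^1(A)=0$. By right exactness the same holds on every subtree. $\Box$

**General position.** We use Kleiman's theorem [Kl] in the following form. Given a map from a reduced space to a homogeneous variety, the preimage of a general translate of a subvariety is empty, or generically reduced of the expected dimension. In particular, it has no component inside a given nowhere dense closed subset.

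## 3. The Set-Theoretic Limits

**Spaces of maps.** Fix hyperplanes $H$ and $\Pi$. Consider scrolls $S_{k,l}$ with a directrix $D$, marked points $q_1,\dots,q_I$ lying in general linear spaces $\Delta^i$, and marked rulings satisfying general Schubert conditions. Following [C1], we add a marked curve in two ways.

- For $\mathcal M_H$, the scroll is not in $H$, and $C=S\cap H$ is a section. It carries distinct points $p_1,\dots,p_J$ lying in general linear subspaces of $H$.
- For $\mathcal M_\Pi$, the curve $C\not\subset\Pi$ is a section of degree $c$. It carries distinct points $p_1,\dots,p_J$ lying in general linear subspaces of $\Pi$, so $J\le c$. It also carries points lying in general linear subspaces of $\mathbb P^N$, the last of which is called $q'$.

In each case we take the closure in the $I$-th fiber power of the universal surface over the stack of pointed stable maps to $\mathbb F(0,0,1;N)$. The divisors $\mathcal D_H\subset\mathcal M_H$ and $\mathcal D_\Pi\subset\mathcal M_\Pi$ are defined by $q_I\in H$ and $q'\in\Pi$. A component is *enumeratively relevant* if its image in the Hilbert scheme of surfaces has codimension one in the image of the whole space. (For $d=1$, use the space of planes with a vertex.)

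**The dimension count.** Let $Z\subset T$ be the union of the components over which $C=D$.

**Proposition 3.1.** *Fix a non-degenerate map $C:T\to\mathbb P^N$, the subcurve $Z$, and the degrees of $A$ and $B$ on all components. The pairs $(S,D)$ with these data, if there are any, depend on*
$$2(c-l)-1+(N+1)(d-c+1)-\chi(\mathcal N_C|_Z)$$
*parameters.*

**Proof:** The bundles $A,B,L$ are determined. We make three choices.

First choose the composite $\phi:B\to L$. It vanishes identically exactly on $Z$, where $B\cong A$. By Lemma 2.1 this gives $c-l+1-\chi(\mathcal N_C|_Z)$ parameters.

Next choose the extension $0\to A\to E\to L\to0$ and a lift of $\phi$ to $E$. A lift exists when the extension class lies in the kernel of
$$\phi^*:H^1(A\otimes L^{-1})\to H^1(A\otimes B^{-1}).$$
The cokernel of the underlying map of sheaves is an extension of $\mathcal O_Z$ by a sheaf of finite length. It has no $H^1$, so $\phi^*$ is onto. Adding $h^0(A\otimes B^{-1})$ for the lift and subtracting $h^0(A\otimes L^{-1})$ for the automorphisms of the extension, we get $\chi(A\otimes B^{-1})-\chi(A\otimes L^{-1})=c-l$.

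Finally lift $U\to H^0(L)$ to $H^0(E)$. By Lemma 2.2 this gives $(N+1)h^0(A)=(N+1)(d-c+1)$ parameters.

The remaining requirements are open, and we subtract 2 for rescaling $A$ and $B$. $\Box$

Maps from a marked tree with $\nu$ nodes to a projective space depend on $\nu$ fewer parameters than maps from a smooth one, where automorphisms are counted negatively. So the total loss is the *defect*
$$\operatorname{def}=\nu+\chi(\mathcal N_C|_Z).$$

**Proposition 3.2.** *Let $C$ be non-degenerate. The defect is 0 if $T$ is smooth and positive otherwise. If it is 1, then $T$ is one of the following.*

- *A **pair**: $T=T_0\cup T_1$ has two components and $Z=\emptyset$.*
- *A **star**: $c=d$, and $Z$ is a single component, over which $S$ is a cone of degree $\nu$ and $C=D$ maps to the vertex. Every other component meets $Z$ and has $c_i=d_i+1$.*

**Proof:** If $T$ is smooth, then $Z=\emptyset$ because $c>k$. In general, let $Z_j$ be the connected components of $Z$. Suppose $Z_j$ meets the rest of $T$ in $\nu_j$ nodes, and let $\nu'=\nu-\sum\nu_j\ge0$. Removing $Z_j$ leaves $\nu_j$ subtrees, so Lemma 2.2 gives $\deg A|_{Z_j}\le d-c+\nu_j$. Hence
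$$\operatorname{def}=\nu+\sum_j\big(1+\deg L|_{Z_j}-\deg A|_{Z_j}\big)\ \ge\ \nu'+\sum_j\big(1+c-d+\deg L|_{Z_j}\big).$$
If $Z=\emptyset$, the defect is $\nu$. Otherwise it is at least 1. Equality requires that $Z$ be connected, $\nu'=0$, $c=d$, $\deg L|_Z=0$, and that $A$ have degree $-1$ on each remaining subtree. This is a star. $\Box$

**The limit of the directrix.** Write $S_i=S_{k_i,l_i}$. We call $D$ *standard* in either of two situations.

(a) Each $D_i$ is a directrix of $S_i$, so that $\sum k_i=k$ and $\sum l_i=l$.

(b) We have $k=l$, and there are two components, both with $l_i=k_i+1$. The curve $D_i$ is the directrix on one of them and has degree $k_i+1$ on the other.

**Lemma 3.3.** *If $T$ is a pair or a star and $h^0(\mathcal N_D)\le\delta_{k,l}$, then $D$ is standard.*

**Proof:** The degrees $x_i$ of $\mathcal N_D$ add up to $k-l$. The center of a star has $x_i=-\nu$. Every other component contains a single node, so if $x_i>0$ it supports $x_i$ independent sections. Hence the positive $x_i$ add up to at most $\delta_{k,l}$. So either all $x_i\le0$, or $k=l$ and there are just two components, with degrees $1$ and $-1$. Since $x_i\le1$, the bundle $E$ splits as $B\oplus E/B$ on each component. This gives (a) or (b). $\Box$

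**The main theorems.**

**Theorem 3.4.** *Let $\mathcal K$ be an enumeratively relevant component of $\mathcal D_H$ at whose general point $S$ and $C$ are non-degenerate. Then that point has one of the following forms.*

1. *$S$ is an $S_{k,l}$ not in $H$, and $q_I\in C$.*
2. *$S$ is an $S_{k,l}$ in $H$, and $J\ge d+1$.*
3. *$T$ is a pair with $S_0\subset H$, $S_1\not\subset H$, $c_0=d_0+1$ and $c_1=d_1-1$.*
4. *$T$ is a star, and the cone is the only component not in $H$.*

*In cases 3 and 4, $D$ is standard, and $H$ cuts the outside component with multiplicity one along the lines of attachment. Each $S_i\subset H$ with $d_i>0$ carries at least $d_i+2$ of the $p_j$. The point $q_I$ lies on some $S_i\subset H$, and this component has $d_i>0$ if $\dim\Delta^I\le N-2$.*

**Remark.** With (a) these are items 1–4 of [C1, Theorem 6.8], where components with $d_i=0$ are regarded as rulings of the cone. With (b) they are items 5 and 6, where the printed degrees of $C$ and $D$ on the second component are too large by one. If $\dim\Delta^I>N-2$, then $\Delta^I\cap H$ meets every surface, so no condition is being specialized.

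**Proof:** The equation of $H$ gives an element $s$ of the line $H^0(A)$. It is one of the free parameters in the last step of the proof of Proposition 3.1, so requiring $s=0$ costs one parameter.

Stratify the stable maps with $C\subset H$ non-degenerate by the marked tree, the degrees, $Z$, the position of $q_I$ relative to $H$, and whether $s=0$. By Kleiman's theorem the linear conditions lower the dimensions of all strata equally. So the stratum containing the general point of $\mathcal K$ has lost at most one parameter.

*The shape of the limit.* If $T$ is smooth, then $A$ is trivial. Either $s\ne0$ and $q_I\in C$, or $s=0$ and $S\subset H$. Each costs one parameter.

Otherwise the defect uses up the one parameter. So $T$ is a pair or a star, $s\neq0$, and $q_I$ is not confined to a curve. Thus $q_I$ lies on a component contained in $H$. In particular $A$ is not trivial, so on a pair its degrees are $(-1,1)$ by Lemma 2.2. For both pairs and stars, $s$ vanishes on the components where $A$ has degree $-1$. On the one remaining component $A$ has degree $\nu$, so $s$ has a simple zero at each node and no other zeros.

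*Relevance.* Assume we are in case 2, 3 or 4. Since $\mathcal K$ has the dimension of its stratum, a small motion of its general point within the stratum stays in $\mathcal K$.

Let $\mu$ be the sum, over all markings, of the number of parameters of the marking minus the number of conditions on it, negative terms being replaced by 0. On a general scroll of $\mathcal M_H$ the markings move in exactly $\mu$ parameters, because the linear spaces are general among those incident to the markings. So the general fiber of $\mathcal M_H$ over the Hilbert scheme has dimension $\mu+\delta_{k,l}$. By relevance the same is true for $\mathcal K$.

At our point the markings still move in at least $\mu$ parameters, the condition $q_I\in H$ being automatic. The section $D$ moves in $h^0(\mathcal N_D)$ parameters, and this is at least $\delta_{k,l}$ by Riemann–Roch. It stays fixed over the center of a star, where $\mathcal N_D$ is negative, so $Z$ is preserved. None of these motions is a reparametrization, since $(E,A)$ contracts no component of $T$.

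Therefore $h^0(\mathcal N_D)=\delta_{k,l}$, and there can be no further motion with $S$ fixed. Lemma 3.3 shows that $D$ is standard. The other assertions follow by excluding three motions.

- In case 2, $C$ moves in $d+1$ parameters, so $J\ge d+1$.
- On a component $S_i\subset H$ with $d_i>0$, the bundle $\mathcal N_C$ has degree $d_i+2$. So $C_i$ moves in $d_i+2$ parameters with its node fixed, and must carry at least $d_i+2$ of the $p_j$.
- If $q_I$ lies on a component with $d_i=0$, it can slide along $T_i$ with its image fixed. This is a further motion when $\dim\Delta^I\le N-2$. $\Box$

**Theorem 3.5.** *Let $\mathcal K$ be a component of $\mathcal D_\Pi$ at whose general point $C$ is non-degenerate and the $p_j$ are linearly independent. Then that point has one of the following forms.*

1. *$T$ is smooth, $C\not\subset\Pi$, and $q'$ is a further point of $C\cap\Pi$.*
2. *$T$ is smooth, $C\subset\Pi$ and $J=c$. Here $S\subset\Pi$ if and only if $c=d+1$.*
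3. *$T$ is a pair or a star. The components of $C$ in $\Pi$ form a proper subtree $R$, which carries $q'$ and exactly $\deg L|_R+1$ of the $p_j$.*

*Suppose that $\mathcal K$ is enumeratively relevant in case 3. Then $D$ is standard if $T$ is a pair with $d_0,d_1>0$. It is standard for every $T$ if a general scroll of $\mathcal M_\Pi$ admits only finitely many choices of $C$ and the markings.*

**Proof:** Stratify as before, recording also the union $R$ of the components of $C$ in $\Pi$. By Lemma 2.1 the coordinate defining $\Pi$ loses $\chi(L|_R)$ parameters. Each $p_j$ on $R$ gains one. The total loss is
$$\operatorname{def}+\sum_{R'}\big(\deg L|_{R'}+1-\#\{j:p_j\in R'\}\big),$$
plus 1 if $q'\notin R$, where $R'$ runs over the connected components of $R$. Each summand is non-negative because the $p_j$ are independent, and the total is at most 1.

If $q'\notin R$, we get case 1. If $q'\in R$ and $T$ is smooth, then $J=c$. The equation of $\Pi$ then lifts freely to $H^0(A)$, which is zero exactly when $c=d+1$. This is case 2. Otherwise the defect is 1 and the summands vanish. Then $R\ne T$ because $J\le c$. In a star every component of $C$ contains the vertex, so $R$ contains the center and is connected.

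Now let $\mu$ be the number of parameters for $C$ and the markings on a general scroll. If $\mathcal K$ is relevant, its general fiber over the Hilbert scheme has dimension $\mu+\delta_{k,l}$. For a pair with $d_0,d_1>0$, semicontinuity shows that $C$ and the markings move in at least $\mu$ parameters on $S$. They stay in the stratum, since the $p_j$ keep $R$ in $\Pi$. In this case, and also when $\mu=0$, we get $h^0(\mathcal N_D)\le\delta_{k,l}$, because the map remains stable when $D$ is forgotten. Lemma 3.3 applies. $\Box$

**Remark.** Items 1, 3 and 4 of [C1, Theorem 6.9] are our cases 1 and 2. Its other items fall under case 3, but do not exhaust it. For instance, they allow a union of two surfaces only when one of them lies in $\Pi$.

To see that more is needed, take cubic scrolls in $\mathbb P^4$ with a quartic $C$ that meets two planes and passes through six points, of which $p_1,p_2,p_3$ lie in $\Pi$. Let $q'$ be the point on the first plane. Then $\dim\mathcal M_\Pi=4$. There is a union of conics $C_0\cup C_1$ satisfying the conditions, with $p_1,p_2,p_3,q'\in C_0\subset\Pi$. Let $S_1$ be the plane of $C_1$, with vertex a general point $v\in C_1$. Let $S_0$ be a general quadric containing $C_0$ and the line from $v$ to the node. This gives a three-dimensional family of distinct surfaces, with neither component in $\Pi$.

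Here $\mathcal N_D$ has no cohomology, so these stable maps are unobstructed. The three equations $p_j\in\Pi$ cut out a locus of codimension at most three, so the count above places these maps in the closure $\mathcal M_\Pi$. They form a relevant component missing from the printed list.

## 4. The Multiplicities

To count balanced scrolls we forget $D$. Let $\mathbb F_H$ be the variety of pairs $(p,\ell)$ with $p\in\ell\cap H$. Let $\mathcal Y$ be the stack of $J$-pointed stable maps to $\mathbb F_H$ with $c=d$ and $C$ non-degenerate.

**Proposition 4.1.** *$\mathcal Y$ is smooth, and its locus of maps with $\nu$ nodes has codimension $\nu$. On the universal surface over $\mathcal Y$, the divisor $q\in H$ is reduced. It is the union of the loci $q\in C$ and $S\subset H$ with the closure of the locus where $T=T_0\cup T_1$, $c_0=d_0+1$ and $q\in S_0$.*

**Proof:** The vertical tangent bundle of the projective bundle $\mathbb F_H\to H$ pulls back to a quotient of $A^{\oplus(N+1)}$, and the tangent bundle of $H$ is globally generated. By Lemma 2.2 the pullback of the tangent bundle of $\mathbb F_H$ has no $H^1$. So $\mathcal Y$ is smooth over the stack of marked trees. This proves the first assertion and shows that the universal curve $\pi$ has smooth total space.

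Since $h^0(A)=1$ and $h^1(A)=0$, we can write $s=zs_1$ locally on $\mathcal Y$, where $s_1$ generates $\pi_*A$ and $z$ is a function. The equation of $H$ on the universal surface is the product of the map $A\to\mathcal O_S(1)$, the function $z$, and $s_1$.

The first factor vanishes simply along $C$. The locus $z=0$ is the analogous stack for lines in $H$, so it is smooth by the same argument. In codimension one, $s_1$ vanishes only along the components $T_0$ of fibers where $A$ has degrees $(-1,1)$. Its order of vanishing there equals the degree of its divisor on $T_1$, which is 1. $\Box$

## 5. Scrolls Through $d+4$ Points

In this section $N=d+1$, $n=d+4$, and $p_1,\dots,p_n$ are general points. Let $\pi$ be the universal curve over $\overline M_{0,n}$, with sections $t_i$ and dualizing sheaf $\omega$. Put $\omega'=\omega(\sum t_i)$, $\psi_i=t_i^*c_1(\omega)$ and $\kappa_e=\pi_*c_1(\omega')^{e+1}$. For a symmetric polynomial $g(x,y)$, let $g(E)$ be its value on the Chern roots of $E$.

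**Proposition 5.1.** *There is a blow-up $X_d$ of $\overline M_{0,n}$ at one point, with exceptional divisor of class $-\eta$, and a rank two quotient bundle $E$ of $U\otimes\mathcal O$ on the universal curve $\pi:\mathcal T_d\to X_d$, with the following properties.*

1. *$X_d$ parametrizes birationally the scrolls of degree $d$ through the $p_i$.*
2. *The exceptional divisor parametrizes the scrolls having the rational normal curve through the $p_i$ as a section.*
3. *For $g$ homogeneous of degree $e+1\ge2$,*
$$\pi_*g(E)=g(1,1)\,\kappa_e-g(0,1)\sum_i\psi_i^e+\big((d+1)g_x-g_y\big)(0,1)\,\eta^e .$$

**Proof:** *The family.* Choose vectors representing the $p_i$. Evaluation gives $0\to U\to\mathbb C^n\to W\to0$ with $\dim W=2$. The images $u_i\in W$ of the basis vectors are pairwise independent. Let $F\subset\omega'\otimes W$ be the bundle of forms whose residue at each $t_i$ lies in $\mathbb Cu_i$. It has degree $d$, and the residue theorem gives $H^0(F)=U$ on every fiber. Where $F$ is globally generated it defines a surface, and the residue at $t_i$ is a point of this surface mapping to $p_i$.

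Conversely, take a general scroll with bundle $E$, and $n$ general points on it lying over $t_1,\dots,t_n$. The kernel of $E\to\bigoplus\mathbb C_{t_i}$ has degree $-4$. Its twist by $\mathcal O(1)$ has no sections, because $h^0(E(1))=n$. So the kernel is $\omega^{\oplus2}$, and $E$ is a bundle of forms with prescribed residue lines. The residue theorem identifies these lines with the $\mathbb Cu_i$. This proves 1.

*Global generation.* On a component with at least two nodes, $F$ contains the non-negative bundle $\omega\otimes W$. A component with one node has two markings $t_i,t_j$, and there $F$ contains $\omega(t_i)u_i\oplus\omega(t_j)u_j\cong\mathcal O^2$. So $F$ is globally generated on every singular fiber.

On a smooth fiber, generation fails exactly when there is a nonzero map $\beta:F\to\omega(1)=\mathcal O(-1)$. Such a map is the equation of a $(1,1)$-curve in $\mathbb P^1\times\mathbb P^1$ through the points $(t_i,[u_i])$. These points have distinct coordinates in each factor, so the curve is the graph of an isomorphism. Hence generation fails only at the point $\mathbf u=([u_i])\in M_{0,n}$. There $F=\mathcal O(d+1)\oplus\mathcal O(-1)$, and the first summand defines the rational normal curve through the $p_i$.

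*The blow-up.* Blow up $\mathbf u$, and let $E\subset F$ be the subsheaf killed by $\beta$ over the exceptional divisor. It is locally free and contains the sections $U$. Over a tangent direction $\tau$ it restricts to an extension
$$0\to\mathcal O(-1)\to E_\tau\to\mathcal O(d+1)\to0 .$$
Take an arc with tangent $\tau$ and parameter $z$. Local extensions $\beta_\alpha$ of $\beta$ along it give local splittings $\beta_\alpha/z$. So the extension class is represented by $(\beta_\alpha-\beta_{\alpha'})/z$. It is therefore the obstruction to extending $\beta$ to first order, in
$$H^1(\mathcal Hom(F_{\mathbf u},\mathcal O(-1)))=H^1(\mathcal O(-d-2)).$$
If $\beta$ extends, the points stay on the graph of an isomorphism to first order, so $\tau=0$. Thus the linear map $T_{\mathbf u}M_{0,n}\to H^1(\mathcal O(-d-2))$ is injective. Both spaces have dimension $d+1$, so the $E_\tau$ are exactly the non-split extensions. These are the extensions with no negative quotient, that is, the globally generated ones. This proves 2, and shows that $U$ generates $E$ everywhere.

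*Chern classes.* We have $F/(\omega\otimes W)\cong\omega'/\omega$, so $F$ has Chern roots $c_1(\omega')$ and $c_1(\omega)$. Since $\omega'$ is trivial on each $t_i$, a monomial of degree $e+1$ involving $c_1(\omega')$ pushes forward to $\kappa_e$, while $c_1(\omega)^{e+1}$ pushes forward to $\kappa_e-\sum\psi_i^e$. This gives the first two terms in 3.

Let $\lambda$ be the class of $t_1$. Then
$$g(E)=g(F)+g\big((d+1)\lambda,\eta-\lambda\big)-g\big((d+1)\lambda,-\lambda\big).$$
For power sums this is the additivity of the Chern character. It follows for all $g$ because the right side is multiplicative in $g$: the difference of the last two terms is divisible by $\eta$, and $F$ has roots $(d+1)\lambda,-\lambda$ over the exceptional divisor. Since $\eta\lambda^2=0$, pushing forward that difference extracts its coefficient of $\lambda$. This is the third term. $\Box$

**Evaluating integrals.** We have $\eta\kappa_e=\eta\psi_i=0$ for $e\ge1$, and $\int\eta^{d+1}=-1$. The other monomials of top degree are given by the standard formula (see [AC], [KMZ])
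$$\int_{\overline M_{0,n}}\prod_i\psi_i^{b_i}\prod_{j=1}^r\kappa_{e_j}=\sum_{\mathcal P}\frac{(-1)^{r-|\mathcal P|}\,(n-3+|\mathcal P|)!}{\prod_i b_i!\,\prod_{Q\in\mathcal P}\big(1+\sum_{j\in Q}e_j\big)!},$$
where $\mathcal P$ runs over the set partitions of $\{1,\dots,r\}$.

Let $\sigma_e$ be the complete symmetric polynomial of degree $e$. The surfaces meeting a general linear space of codimension $e+2$ have class $K_e=\pi_*\sigma_{e+1}(E)$. Thus $K_0=d$ and
$$K_e=(e+2)\kappa_e-\sum_i\psi_i^e+(d-e)\eta^e\qquad(e\ge1).$$
From now on scrolls are counted with their rulings, so a quadric counts twice. Kleiman's theorem gives the following.

**Corollary 5.2.** *Let $1\le e_j\le d-1$ and $\sum e_j=d+1$. The number of balanced scrolls of degree $d$ in $\mathbb P^{d+1}$ that contain $d+4$ general points and meet general linear spaces of codimensions $e_j+2$ is*
$$\int_{\overline M_{0,d+4}}\prod_j\Big((e_j+2)\kappa_{e_j}-\sum_i\psi_i^{e_j}\Big)-\prod_j(d-e_j).$$

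## 6. The Enumerative Consequence

**Theorem 6.1.** *Let $l-k\le1$ and $m=N-d-1$. Let $\Delta^1,\dots,\Delta^I\subset\mathbb P^N$ be general linear spaces of dimensions $a_i<N-2$, with*
$$\sum_i(N-2-a_i)=(d+2)N+2k-4-\delta_{k,l}.$$
*Suppose that $a_1=\dots=a_{d+1}=0$, that $a_I\le m$, and that $a_{d+2+j}\le m$ for $0\le j\le a_I+1$. Then the algorithm below computes the number of scrolls $S_{k,l}$ meeting all the $\Delta^i$.*

For $d=1$ there are more conditions than a plane can satisfy, so assume $d\ge2$.

**The recursions.** Fix $P=\mathbb P^d\subset H\subset\mathbb P^{d+1+m}$, general points $p_1,p_2,\ldots\in P$, and a general $m$-plane $\Lambda$. For a list $\mathbf e=(e_1,\dots,e_r)$, let $n_J(m;\mathbf e)$ count the balanced scrolls whose section by $H$ contains $p_1,\dots,p_J$, with a marked point in $\Lambda$ and in each of $r$ general linear spaces of codimensions $e_i+2$. We use this only when the expected dimension is zero. We put $n_J(-1;\mathbf e)=0$. An entry $e_i=0$ just contributes a factor $d$.

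On $\mathcal T_{d-1}\times\Lambda$, let $x,y$ be the Chern roots of $E$ and $h$ the hyperplane class of $\Lambda$. With $K_e$ and $\eta$ now taken on $X_{d-1}$, put
$$\Phi_{\mathbf e}=\prod_i\big(K_{e_i}+\sigma_{e_i}(x,y,h)\big).$$

**Proposition 6.2.** *With integrals taken over $\mathcal T_{d-1}\times\Lambda$, and $e\ge1$,*
$$\begin{aligned}
n_{d+1}(m;d-1,\mathbf e)&=n_{d+2}(m;\mathbf e)+n_{d+1}(m-1;d-2,\mathbf e),\\
n_{d+2}(m;d-1,\mathbf e)&=n_{d+3}(m;\mathbf e)+n_{d+2}(m-1;d-2,\mathbf e)+\int\Phi_{\mathbf e},\\
n_{d+3}(m;e,\mathbf e)&=n_{d+3}(m-1;e-1,\mathbf e)-\int\eta\,K_{e-1}\Phi_{\mathbf e}.
\end{aligned}$$

**Proof:** Enlarge the first space in the list to a general space $\tilde\Delta$ of one more dimension, and call its marked point $q$. The conditions now cut out a curve in a fiber power of the universal surface over $\mathcal Y$. This curve is complete, because passing through $p_1,\dots,p_{d+1}$ forces $C$ to be non-degenerate, with span $P$. Requiring $q$ to lie in a general hyperplane gives the left side. We use $H$ instead. By Proposition 4.1 and Kleiman's theorem, we get finitely many reduced points of three kinds.

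*The case $q\in C$.* For $J\le d+2$, the intersection $\tilde\Delta\cap P$ is a general point $p_{J+1}$, and we get $n_{J+1}(m;\mathbf e)$. For $J=d+3$ the curve $C$ is fixed, and it misses $\tilde\Delta$.

*The case $S\subset H$.* Cutting all the spaces with $H$ gives the term with $m-1$.

*The case $T=T_0\cup T_1$, $c_0=d_0+1$, $q\in S_0$.* The solutions are isolated. As in the proof of Theorem 3.4, it follows that $d_0>0$ and that $C_0$ contains at least $d_0+2$ of the $p_j$. Also $S_0$ lies in the span of $C_0$, since $H^0(A|_{T_0})=0$.

We claim that $c_0=d$. For $J\le d+2$, the span $\mathbb P^{c_0}$ of $C_0$ also contains $q=p_{J+1}$. It thus contains $c_0+2$ general points of $P$, so it equals $P$. For $J=d+3$, two curves of positive degrees $c_0,c_1$ could contain only $c_0+c_1+2=d+2$ of the points.

So $S_0\subset P$ has degree $d-1$. Since $\Lambda$ misses $P$, the component $S_1$ is the plane spanned by a ruling $\ell$ of $S_0$ and a point $o\in\Lambda$. Its vertex is $\ell\cap C_0$, and $C_1$ is contracted to that point. No $p_j$ lies on $T_1$, where it could slide. The sections of degree $d$ on $S_0$ form a linear system of dimension $d+2$. There are three possibilities.

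- If $J=d+1$, then $C_0$ moves and takes the vertex with it, so there are no such solutions.
- If $J=d+2$, then $S_0$ passes through $p_1,\dots,p_{d+3}$ and determines $C_0$. It is a member of $X_{d-1}$.
- If $J=d+3$, then $S_0$ is a member of the exceptional divisor of $X_{d-1}$ and meets $\tilde\Delta$. This condition has class $-\eta K_{e-1}$.

In the last two cases we are counting triples $(S_0,\ell,o)\in\mathcal T_{d-1}\times\Lambda$. By Kleiman's theorem the solutions on both sides lie in the open sets where this identification is bijective. A remaining space of codimension $e_i+2$ meets either $S_0$, with class $K_{e_i}$, or the plane, with class $\sigma_{e_i}(x,y,h)$. This gives the integrals. $\Box$

**Proof of Theorem 6.1:** Let $P$ be the span of the first $d+1$ points. Call any other $\Delta^i$ *small* if $a_i\le m$. A small space misses $P$.

**Step 1.** Suppose a small space has $a_i<m$. Every solution spans a $\mathbb P^{d+1}$, so it lies in the span of $P$ and $\Delta^i$. Replace $\mathbb P^N$ by this span and cut the remaining spaces with it. They stay general and keep their codimensions; if one becomes empty, the answer is 0. Repeat until every small space has dimension exactly $m$. The new $m$ is at most the original $a_I$.

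**Step 2.** Suppose there are at least $m+3$ small spaces. This holds whenever $I>d+3+a_I$, as is understood in the proof in [C1]. Take one of them as $\Lambda$. The answer is then $n_{d+1}(m;\mathbf e)$, where $\mathbf e$ has at least $m+2$ entries equal to $d-1$.

Each use of the first two recursions consumes one such entry, and either raises $J$ or lowers $m$. So within $m+2$ steps every term has $J=d+3$ or $m=-1$. The third recursion then lowers $m$ to $-1$. It always applies, since $\sum e_i=m+d+1>0$ when $J=d+3$. Only the integrals remain. To evaluate them, take the coefficient of $h^m$, apply Proposition 5.1(3), and use the formulas of §5.

A literal reading of the hypotheses also allows $I=d+3+a_I$. Step 2 then fails only if the conditions are $d+1$ points and exactly $m+2$ small spaces. The dimension condition becomes $m(d-2)=2d$, so $(d,m)$ is $(3,6)$, $(4,4)$ or $(6,3)$. These are three fixed finite problems, which the algorithm can settle directly by elimination. $\Box$

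**Gromov–Witten invariants.** By [FP, Lemma 14], genus 0 invariants of a homogeneous variety count the maps from $\mathbb P^1$ meeting general translates of the given cycles. By Kleiman's theorem, the maps in our case sweep out non-degenerate balanced scrolls. So the algorithm also computes the degree $d$ invariant of $\mathbb G(1,N)$ for the Schubert cycles of lines meeting the $\Delta^i$. This is [C1, Corollary 9.2].

The table lists some values. The first three come from Corollary 5.2 and the rest from Proposition 6.2. All agree with [C1, §9].

| Surfaces | Conditions | Number |
|---|---|---|
| $S_{1,2}\subset\mathbb P^4$ | 9 points | $3-1=2$ |
| $S_{1,2}\subset\mathbb P^4$ | 8 points, 2 lines | $21-4=17$ |
| $S_{1,2}\subset\mathbb P^4$ | 7 points, 4 lines | $154-16=138$ |
| $S_{1,2}\subset\mathbb P^5$ | 4 points, 5 lines, 1 plane | $17+17+15+9=58$ |
| $S_{1,2}\subset\mathbb P^5$ | 4 points, 4 lines, 3 planes | $138+138+72+75=423$ |
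| quadrics in $\mathbb P^5$ | 3 points, 8 planes | $96/2=48$ |
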